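\documentclass[leqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sep}{\begin{center}*\end{center}}

\begin{document}

\begin{center}
{\bf\Large A SHORT PROOF OF THE BOREL--WEIL--BOTT THEOREM\\[2pt]
FOR WONDERFUL VARIETIES OF MINIMAL RANK}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf R\'esum\'e :} On donne une d\'emonstration courte et sans
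classification de la formule de Tchoudjem pour la cohomologie des fibr\'es en
droites sur une vari\'et\'e magnifique de rang minimal.

\smallskip
\noindent{\bf Abstract:} Tchoudjem computed the cohomology of every line bundle
on a wonderful variety of minimal rank. We give a short proof of his formula
that uses no classification. It treats all the twists of a line bundle by
boundary divisors at the same time.

\tableofcontents

\section*{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $\kk$
of characteristic zero. When $G$ acts on a projective variety $X$ and on an
invertible sheaf $\LL$ over it, each $H^d(X,\LL)$ is a finite sum of simple
$G$-modules. Which simple modules occur, and how many times?

For flag varieties the answer is the Borel--Weil--Bott theorem. For spherical
varieties and $d=0$ it is in \cite{B89}. Kato \cite{Kato} and Tchoudjem
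\cite{T04} found the answer in all degrees for the wonderful compactification of
an adjoint group. Tchoudjem \cite{T07} then extended it to all wonderful
varieties of minimal rank. The purpose of this note is to give a simpler proof
of that last result (Theorem~\ref{thm:main}).

The starting point, which goes back to Kempf \cite{Kempf}, is the same as in
those papers. Cohomology with supports in the Bia\l ynicki-Birula cells gives an
upper bound for each multiplicity, and the difficulty is to show that different
cells never cancel. To my knowledge the only proof of this in the general case
is that of \cite[\S\S 8--11]{T07}. It cuts the cells into Borel orbits, joins
fixed points by chains of invariant curves, and controls the length function
along these chains. For this it needs a theorem on proper intersections, the
classification in rank one, a computation in each case of that classification,
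and parabolic induction.

We replace all this with two short arguments, given in Section~\ref{sec:key}.
The twists of $\LL$ by boundary divisors form a lattice, and each cell
contributes on an orthant of this lattice.
\begin{itemize}
\item There is no cancellation at the corners of a large box. This is a
dimension count with the Koszul complex of a thickening of the closed orbit.
\item A cancellation at any point of the lattice would spread to a corner. This
is because the differentials commute with the equations of the boundary
divisors, and the spherical roots make obtuse angles.
\end{itemize}
These two steps are the new part of the proof. The idea of letting the boundary
equations act on all twists together is familiar in degree $0$
\cite{DCP,B07}. The preliminary statements of Sections
\ref{sec:cells}--\ref{sec:supp} are known in substance and are credited where
they appear. We give them short direct proofs, so that no result about varieties
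of minimal rank is assumed.

We first set up the notation needed to state the theorem.

\section{Notation for the group}

We take $G$ simply connected, with Lie algebra $\g$. Let $B,B^-$ be opposite
Borel subgroups, $T=B\cap B^-$, and $\XX$ the character lattice of $T$. Write
$\Phi$ for the roots, $\Phi^+$ for those of $B$, $\rho$ for the half sum of
$\Phi^+$, $W$ for the Weyl group and $l$ for its length function. Fix a
$W$-invariant scalar product $(\cdot,\cdot)$ on $\XX\otimes\Q$. The pairing of
characters with one-parameter subgroups is $\langle\cdot,\cdot\rangle$.

Put $w*\mu=w(\mu+\rho)-\rho$. If $\mu+\rho$ is regular, $w_\mu$ is the element
of $W$ for which $\mu^+:=w_\mu*\mu$ is dominant, and $l(\mu):=l(w_\mu)$. The
simple $G$-module of highest weight $\chi$ is $L(\chi)$.

\section{Wonderful varieties}

A smooth complete $G$-variety $X$ is \emph{wonderful of rank $r$} if it has a
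dense orbit $G/H$ whose complement is a union of $r$ smooth prime divisors with
normal crossings and nonempty intersection, and if two points lying on exactly
the same of these \emph{boundary divisors} are always in the same orbit. It has
\emph{minimal rank} if $r=\rk G-\rk H$.

\subsection{Spherical roots}

The intersection $F$ of the boundary divisors is the only closed orbit. Let
$\zz\in F$ be the point fixed by $B^-$, and $Q$ its stabilizer. Let $\Phi_0$,
$W_0$, $\rho_0$ be the root system, the Weyl group and the half sum of the
positive roots of the Levi subgroup of $Q$ containing $T$. The set
$W^Q=\{w\in W: w\Phi_0^+\subseteq\Phi^+\}$ is a system of representatives of
$W/W_0$.

The set $\Sigma$ of \emph{spherical roots} consists of the $r$ weights of $T$ in
$T_\zz X/T_\zz F$. We write $D_\gamma$ for the boundary divisor whose normal
line at $\zz$ has weight $\gamma$. The weights of $T_\zz X$ are thus indexed by
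\[
\Pi=(\Phi^+\setminus\Phi_0)\sqcup\Sigma .
\]
We use two standard facts, valid for every wonderful variety.
\begin{itemize}
\item[(A)] \emph{Local structure} (\cite{BLV,Luna}; see also
\cite[\S\S 29--30]{Tim}). The variety $X$ is projective. The point $\zz$ is the
origin of a $T$-stable open affine space $U\subseteq X$ with coordinates
$x_\beta$ $(\beta\in\Pi)$, such that $x_\beta(ty)=\beta(t)x_\beta(y)$ for
$t\in T$ and $D_\gamma\cap U=\{x_\gamma=0\}$ for $\gamma\in\Sigma$.
\item[(B)] \emph{Obtuse angles} (\cite[\S 3]{B90}). The set $\Sigma$ is a base
of a root system. In particular its elements are linearly independent, and
$(\gamma,\gamma')\le 0$ for $\gamma\ne\gamma'$.
\end{itemize}

\subsection{Weights of invertible sheaves}

An invertible sheaf on $X$ has a unique $G$-linearization. Its \emph{weight} is
the character by which $Q$ acts on its fibre at $\zz$. These weights form a
lattice $\pic(X)\subseteq\XX$, and $\OO_X(D_\gamma)$ has weight $\gamma$. The
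lattice $\pic(X)$ consists of characters of $Q$ and contains the weight of a
sheaf that is ample on $F=G/Q$. Hence
\begin{equation}\label{eq:levi}
\Phi_0=\{\alpha\in\Phi:\alpha\perp\pic(X)\}.
\end{equation}

\section{Cohomology of line bundles}

For $J\subseteq\Sigma$ and $\mu\in\pic(X)$, put
\begin{gather*}
R_J=\sum_{\gamma\in J}\Z_{>0}\,\gamma+\sum_{\gamma\in\Sigma\setminus J}\Z_{\le0}\,\gamma,\\
J(\mu)=\{\gamma\in\Sigma:(\mu+\rho,\gamma)<0\},\qquad
\Omega_J=\{\mu\in\pic(X):J(\mu)=J\}.
\end{gather*}

\begin{thm}[{Tchoudjem \cite[Th.~3.1]{T07}}]\label{thm:main}
Let $X$ be a wonderful variety of minimal rank and $\LL_\lambda$ an invertible
sheaf on $X$ of weight $\lambda$. For every $d\ge0$ there is an isomorphism of
$G$-modules
\[
H^d(X,\LL_\lambda)\simeq\bigoplus_{J\subseteq\Sigma}\
\bigoplus_{\substack{\mu\in(\lambda+R_J)\cap\Omega_J\\
\mu+\rho\ \mathrm{regular}\\ l(\mu)+|J|=d}}L(\mu^+).
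\]
\end{thm}

\begin{center}
\emph{From now on $X$ is wonderful of minimal rank.}
\end{center}

Sections \ref{sec:cells} and \ref{sec:roots} draw the consequences of minimal
rank that we need. Section~\ref{sec:supp} computes the contribution of each
cell. Section~\ref{sec:ss} reduces the theorem to a key lemma, which is proved
in Section~\ref{sec:key}.

\section{Cell decomposition}\label{sec:cells}

\subsection{Fixed points of the torus}

The next lemma and the idea of its proof are due to Ressayre
\cite[\S 2.2]{Res}.

\begin{lem}\label{lem:fixed}
The fixed points of $T$ in $X$ are the points $w\zz$, $w\in W^Q$.
\end{lem}

\begin{proof}
Let $y\in X^T$ lie on exactly $m$ boundary divisors. Some subtorus
$S\subseteq T$ of codimension at most $m$ acts trivially on their $m$ normal
lines at $y$. The component of $X^S$ through $y$ is smooth, and its tangent
space $(T_yX)^S$ maps onto each of these lines. This component is therefore
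contained in no boundary divisor, so it meets $G/H$. Thus
$\rk G-m\le\dim S\le\rk H=\rk G-r$. It follows that $m=r$, that is, $y\in F$.
\end{proof}

The charts $U_w=wU$ $(w\in W^Q)$ cover $X$, since the complement of their union
is complete, $T$-stable and without fixed points. We transport the coordinates
$x_\beta$ to $U_w$ and keep their names. On $U_w$ we have
$x_\beta(ty)=(w\beta)(t)x_\beta(y)$, and $x_\gamma$ is still an equation of
$D_\gamma$.

\subsection{Cells}

Let $v\in\XX\otimes\Q$. Call a one-parameter subgroup $\zeta$ of $T$
\emph{adapted to $v$} if, for every $\beta\in\Phi\cup W\Sigma$, the integer
$\langle\beta,\zeta\rangle$ is nonzero, and has the sign of $(\beta,v)$ whenever
$(\beta,v)\neq0$. One obtains such a $\zeta$ by perturbing the linear form
$(\cdot,v)$ and clearing denominators.

The only point of $U_w$ fixed by $\zeta$ is then $w\zz$. So $X$ is the disjoint
union of the Bia\l ynicki-Birula cells
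\begin{equation}\label{eq:cell}
C_w=\{y\in X:\lim_{a\to0}\zeta(a)y=w\zz\}
=\{y\in U_w: x_\beta(y)=0\text{ whenever }\langle w\beta,\zeta\rangle<0\}.
\end{equation}
Since $X$ is smooth and projective, there is a chain of closed subsets
$X=Z_0\supset Z_1\supset\dots\supset\emptyset$ in which each
$Z_p\setminus Z_{p+1}$ is a single cell \cite[Th.~3]{BB}.

\section{Roots and spherical roots}\label{sec:roots}

The two lemmas of this section take the place of Lemmas 4.2 and 10.2 of
\cite{T07}. Those are proved there from the structure of $H$ and from the
classification in rank one, respectively.

\begin{lem}\label{lem:noroot}
No root lies in the span $\Q\Sigma$ of the spherical roots.
\end{lem}

\begin{proof}
Let $\Psi=\Phi\cap\Q\Sigma$ and $\Psi^+=\Psi\cap\Phi^+$. By \eqref{eq:levi},
$\Psi$ does not meet $\Phi_0$. The torus
$S=(\bigcap_{\gamma\in\Sigma}\ker\gamma)^\circ$ has dimension $\rk G-r=\rk H$.
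Its centralizer $K$ in $G$ is connected and reductive, with root system $\Psi$.

Let $y\in U$ have $x_\gamma(y)=1$ for $\gamma\in\Sigma$ and all other
coordinates zero. It lies in the open orbit and is fixed by $S$. As
$Ky\subseteq X^S$, we have $\dim Ky\le\dim U^S=r+|\Psi^+|$, whence
$\dim K_y\ge\dim S+|\Psi^+|$. Now $S$ is a central maximal torus of $K_y^\circ$,
so $K_y^\circ$ is the product of $S$ and a unipotent group. By its dimension,
this group is a maximal unipotent subgroup of $K$. After translating $y$ by an
element of $K$, we may therefore assume that $y$ is fixed by $S$ and by the root
subgroups of all the roots $-\alpha$, $\alpha\in\Psi^+$.

Put $\delta=\sum_{\alpha\in\Psi^+}\alpha$ and let $\varepsilon=\pm1$. Take
$\zeta$ adapted to $\varepsilon\delta$, and let $C_w$ be the cell containing
$y$. In the chart $U_w$ we have $x_\gamma(y)\ne0$ for all $\gamma\in\Sigma$.
This has two consequences. First, $\langle w\gamma,\zeta\rangle>0$, so
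$\varepsilon(w\gamma,\delta)\ge0$. Second, each $w\gamma$ is trivial on $S$, so
$w$ preserves $\Q\Sigma$ and $\Psi$.

For $\alpha\in\Psi^+$, the fixed locus of the root subgroup of $-\alpha$ is
closed and $T$-stable, so it contains $w\zz$. Thus $-w^{-1}\alpha$ is a root of
$Q$. It is not in $\Phi_0$, so it is negative. Hence $w^{-1}\Psi^+=\Psi^+$ and
$w\delta=\delta$. We obtain $\varepsilon(\gamma,\delta)\ge0$ for all
$\gamma\in\Sigma$ and both signs $\varepsilon$. Since $\delta\in\Q\Sigma$, this
forces $\delta=0$, so $\Psi$ is empty.
\end{proof}

\begin{lem}\label{lem:wall}
If $\mu\in\pic(X)$ and $\mu+\rho$ is regular, then $(\mu+\rho,\gamma)\ne0$ for
every $\gamma\in\Sigma$.
\end{lem}

\begin{proof}
As in \cite[\S 10.2]{T07}, consider the closure of the $x_\gamma$-axis of $U$.
By Lemma~\ref{lem:fixed} its point at infinity is $s\zz$ with
$s\in W^Q\setminus\{1\}$. The torus $(\ker\gamma)^\circ$ fixes this connected
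curve pointwise, so it acts by the same character on the fibres at $\zz$ and
$s\zz$ of any linearized invertible sheaf. Therefore
\begin{equation}\label{eq:s}
s\nu-\nu\in\Q\gamma\qquad\text{for all }\nu\in\pic(X)\otimes\Q .
\end{equation}
In particular $s$ preserves $\pic(X)\otimes\Q$, hence also $\Phi_0$ by
\eqref{eq:levi}. As $s\in W^Q$, it fixes $\rho_0$. Moreover
$2(\rho-\rho_0)\in\pic(X)$, because it is the weight of
$\omega_X^{-1}(-\sum_{\gamma'\in\Sigma}D_{\gamma'})$. Applying \eqref{eq:s} to
$\mu+\rho-\rho_0$ gives $s(\mu+\rho)=\mu+\rho+c\gamma$ for some $c\in\Q$, and
$c\neq0$ by regularity. Comparing norms yields
$2(\mu+\rho,\gamma)=-c(\gamma,\gamma)\neq0$.
\end{proof}

\section{Cohomology with supports in a cell}\label{sec:supp}

\emph{Fix a dominant weight $\chi$, and define the cells by a $\zeta$ adapted to
$\chi+\rho$.} Then $\langle\alpha,\zeta\rangle>0$ for $\alpha\in\Phi^+$, so
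$C_w\cap F$ is the Schubert cell $Bw\zz$, of codimension $l(w)$ in $F$.

\subsection{Multiplicities}

Call a $\g$-module $M$ \emph{bounded} if it is the sum of its weight spaces
$M_\nu$ $(\nu\in\XX)$ and $\bigoplus_{\langle\nu,\zeta\rangle\ge c}M_\nu$ has
finite dimension for every $c$. Let $M_{(\chi)}\subseteq M_\chi$ be the
generalized eigenspace of the Casimir operator for the eigenvalue
$|\chi+\rho|^2-|\rho|^2$. The functor $M\mapsto M_{(\chi)}$ is exact on bounded
modules. Put $\Delta=\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})$. The next lemma is
a variant of \cite[Prop.~8.2]{T07} and \cite[\S 7.1.2]{Tsym}.

\begin{lem}\label{lem:char}
If $M$ is bounded, $\dim M_{(\chi)}$ is the coefficient of $e^\chi$ in
$\Delta\ch M$. If $M$ has finite dimension, this is the multiplicity of
$L(\chi)$ in $M$.
\end{lem}

\begin{proof}
Suppose first that $M$ is a highest weight module, of highest weight $\nu$. The
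Casimir operator acts on it by $|\nu+\rho|^2-|\rho|^2$. Also $\Delta\ch M$ is
$e^\nu$ plus a combination of terms $e^{\nu'}$ with $\nu'<\nu$ and
$|\nu'+\rho|=|\nu+\rho|$ \cite[Prop.~9.8]{Kac}. Since $\chi$ is dominant,
$\chi<\nu$ implies $|\chi+\rho|<|\nu+\rho|$. So both numbers are $1$ if
$\nu=\chi$ and $0$ otherwise. This settles the finite-dimensional case.

In general, use induction on the total dimension of the $M_\nu$ with
$\langle\nu,\zeta\rangle\ge\langle\chi,\zeta\rangle$. If it is zero, both
numbers vanish. Otherwise a weight vector with $\langle\nu,\zeta\rangle$ maximal
generates a highest weight submodule. The induction hypothesis applies to the
quotient, and both numbers are additive.
\end{proof}

\subsection{The contribution of a cell}

Let $\Lambda=\lambda+\Z\Sigma$. Write each $\nu\in\Lambda$ as
$\lambda+\sum_\gamma\nu_\gamma\gamma$, and put
$\LL_\nu=\LL_\lambda(\sum_\gamma\nu_\gamma D_\gamma)$. This sheaf has weight
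$\nu$, and there are $G$-equivariant inclusions
\[
\sigma_\gamma:\LL_\nu\longrightarrow\LL_{\nu+\gamma}\qquad(\gamma\in\Sigma).
\]
For $n\ge1$, let $F_n$ be the scheme-theoretic intersection of the divisors
$nD_\gamma$. It is a $G$-stable thickening of $F$.

The Lie algebra $\g$ acts on any $G$-linearized coherent sheaf by $\kk$-linear
endomorphisms. By functoriality it acts on the cohomology of the sheaf with
supports in any locally closed subset, compatibly with all connecting maps (cf.\
\cite[\S 11]{Kempf}).

Let $\MM$ be the finite set $\Lambda\cap(W*\chi)$, and let $\mu\in\MM$. For
$\alpha\in\Phi_0^+$ we have
$(w_\mu\alpha,\chi+\rho)=(\alpha,\mu+\rho)=(\alpha,\rho)>0$, so $w_\mu\in W^Q$.
For $\gamma\in\Sigma$, the number $(w_\mu\gamma,\chi+\rho)=(\gamma,\mu+\rho)$ is
nonzero by Lemma~\ref{lem:wall}. Our choice of $\zeta$ therefore gives
\begin{equation}\label{eq:J}
J(\mu)=\{\gamma\in\Sigma:\langle w_\mu\gamma,\zeta\rangle<0\}.
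\end{equation}
We attach to $\mu$ the \emph{orthant}
\[
A_\mu=\mu-R_{J(\mu)}=\{\nu\in\Lambda:\ \nu_\gamma<\mu_\gamma\text{ for }
\gamma\in J(\mu),\quad \nu_\gamma\ge\mu_\gamma\text{ for }\gamma\notin J(\mu)\}.
\]
Part (i) below corresponds to \cite[Lemma 7.1(i)]{T07}.

\begin{lem}\label{lem:cell}
Let $\nu\in\Lambda$ and $w\in W^Q$.
\begin{itemize}
\item[\rm(i)] If $w=w_\mu$ with $\mu\in\MM$ and $\nu\in A_\mu$, then
$H^*_{C_w}(\LL_\nu)_{(\chi)}$ is a line, in degree $l(\mu)+|J(\mu)|$. Otherwise
it is zero.
\item[\rm(ii)] If $\nu$ and $\nu+\gamma$ both lie in $A_\mu$, then
$\sigma_\gamma$ induces an isomorphism between the two corresponding lines.
\item[\rm(iii)] $H^*_{Bw\zz}(\LL_\nu|_{F_n})$ is concentrated in degree $l(w)$.
Its $(\chi)$-part is a line if $w=w_\mu$ with $\mu\in\MM$ and
$\nu_\gamma-n<\mu_\gamma\le\nu_\gamma$ for all $\gamma$. Otherwise this part is
zero.
\end{itemize}
\end{lem}

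\begin{proof}
By excision we may work on the affine space $U_w$, where $\LL_\nu$ has a
generator $u$ of weight $w\nu$. By \eqref{eq:cell}, $C_w$ is a coordinate
subspace of codimension $l(w)+|J_w|$, where
$J_w=\{\gamma\in\Sigma:\langle w\gamma,\zeta\rangle<0\}$. The \v Cech complex
shows that $M=H^*_{C_w}(\LL_\nu)$ is concentrated in that degree, with basis
\begin{equation}\label{eq:mon}
u\prod_{\beta\in\Pi}x_\beta^{a_\beta},\qquad
a_\beta<0\text{ if }\langle w\beta,\zeta\rangle<0,\quad
a_\beta\ge0\text{ if }\langle w\beta,\zeta\rangle>0 .
\end{equation}
This monomial has weight $w(\nu-\sum a_\beta\beta)$, so $M$ is bounded.

Let $\beta\in\Phi^+\setminus\Phi_0$. The variable $x_\beta$ contributes to
$\ch M$ the factor $(1-e^{-\alpha})^{-1}$ if $w\beta=\alpha>0$, and the factor
$e^{-\alpha}(1-e^{-\alpha})^{-1}$ if $w\beta=-\alpha<0$. These $\alpha$ run
through $\Phi^+\setminus w\Phi_0^+$, and those of the second kind add up to
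$\rho-w\rho$. For the remaining variables,
$\mu=\nu-\sum_{\gamma\in\Sigma}a_\gamma\gamma$ runs through $\nu+R_{J_w}$. Since
$W_0$ fixes each such $\mu$, the Weyl denominator formula for $\Phi_0$ gives
\[
\Delta\ch M=\sum_{\mu\in\nu+R_{J_w}}e^{w*\mu}\prod_{\beta\in\Phi_0^+}(1-e^{-w\beta})
=\sum_{\mu\in\nu+R_{J_w}}\ \sum_{v\in W_0}(-1)^{l(v)}e^{(wv)*\mu}.
\]
We have $(wv)*\mu=\chi$ exactly when $\mu\in\MM$ and $wv=w_\mu$. As $w$ and
$w_\mu$ lie in $W^Q$, this means $v=1$ and $w=w_\mu$. Now (i) follows from
Lemma~\ref{lem:char} and \eqref{eq:J}.

Up to a nonzero scalar, $\sigma_\gamma$ acts on \eqref{eq:mon} as multiplication
by $x_\gamma$. It is surjective if $\gamma\in J_w$ and injective otherwise. By
exactness the same holds on $(\chi)$-parts, which proves (ii).

On $F_n\cap U_w$ the support $Bw\zz$ is cut out by $l(w)$ of the root
coordinates. The cohomology is thus concentrated in degree $l(w)$, and it has
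the basis \eqref{eq:mon} with the conditions on the $a_\gamma$
$(\gamma\in\Sigma)$ replaced by $0\le a_\gamma<n$. The same character
computation proves (iii).
\end{proof}

\section{From cohomology with supports to ordinary cohomology}\label{sec:ss}

A finite filtration of a space by closed subsets $Z_p$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^{p+q}_{Z_p\setminus Z_{p+1}}(\FF)\ \Longrightarrow\ H^{p+q}(Z_0,\FF),
\end{equation}
functorial in the abelian sheaf $\FF$. Take $\FF=\LL_\nu$ and the filtration of
Section~\ref{sec:cells}, which has one cell in each step. All the terms are
bounded $\g$-modules, so we may take $(\chi)$-parts. We obtain a spectral
sequence $E(\nu)$ of finite-dimensional vector spaces converging to
$H^*(X,\LL_\nu)_{(\chi)}$. Each $\sigma_\gamma$ induces a morphism of spectral
sequences $E(\nu)\to E(\nu+\gamma)$.

\begin{lem}[Key lemma]\label{lem:key}
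For every $\nu\in\Lambda$, the spectral sequence $E(\nu)$ degenerates at its
first page.
\end{lem}

We postpone its proof to the next section and deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:char}, \ref{lem:cell}(i) and \ref{lem:key}, the multiplicity
of $L(\chi)$ in $H^d(X,\LL_\lambda)$ is the number of $\mu\in W*\chi$ such that
\[
\mu\in\lambda+R_{J(\mu)}\qquad\text{and}\qquad l(\mu)+|J(\mu)|=d .
\]
This is also its multiplicity on the right-hand side of the theorem. The
dominant weight $\chi$ was arbitrary, and $G$-modules are semisimple.
\end{proof}

\section{Return to the key lemma}\label{sec:key}

\subsection{The corners of a large box}

Choose $\kappa\in\Lambda$ and $n\ge1$ such that
$\kappa_\gamma-n<\mu_\gamma\le\kappa_\gamma$ for all $\mu\in\MM$ and
$\gamma\in\Sigma$. The \emph{corners} of this box are the weights
$\kappa^J=\kappa-n\sum_{\gamma\in J}\gamma$, for $J\subseteq\Sigma$. Each
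orthant contains exactly one corner:
\begin{equation}\label{eq:corner}
\kappa^J\in A_\mu\iff J=J(\mu).
\end{equation}

\begin{lem}\label{lem:corner}
For every $J\subseteq\Sigma$, the spectral sequence $E(\kappa^J)$ degenerates at
its first page.
\end{lem}

\begin{proof}
For a $G$-linearized coherent sheaf $\FF$, let $h(\FF)$ be the multiplicity of
$L(\chi)$ in $\bigoplus_dH^d(X,\FF)$. We first show that
$h(\LL_\kappa|_{F_n})=|\MM|$.

Apply \eqref{eq:ss} to $\LL_\kappa|_{F_n}$, filtering $F$ by the codimension of
its Schubert cells. By Lemma~\ref{lem:cell}(iii), the space
$H^*(X,\LL_\kappa|_{F_n})_{(\chi)}$ is the cohomology of a complex that has one
line for each $\mu\in\MM$, in degree $l(\mu)$. When $l(\mu')=l(\mu)+1$, the
component of the differential from $\mu$ to $\mu'$ is induced by the connecting
map of $Bw_\mu\zz\cup Bw_{\mu'}\zz$. It vanishes unless the second cell lies in
the closure of the first. In that case $w_{\mu'}$ covers $w_\mu$ in the Bruhat
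order, so $w_{\mu'}=w_\mu s_\alpha$ for a root $\alpha$. Then
$\mu'+\rho=s_\alpha(\mu+\rho)$, and $\mu'-\mu\in\Z\Sigma$ is a nonzero multiple
of $\alpha$. Lemma~\ref{lem:noroot} forbids this. (The same contradiction ends
the proof in \cite[\S 11]{T07}.) So the differential is zero, and
$h(\LL_\kappa|_{F_n})=|\MM|$.

The Koszul complex of the sections $\sigma_\gamma^n$ is a $G$-equivariant
resolution of $\LL_\kappa|_{F_n}$, whose $p$-th term is
$\bigoplus_{|J|=p}\LL_{\kappa^J}$. Hence
\[
|\MM|=h(\LL_\kappa|_{F_n})\ \le\ \sum_J h(\LL_{\kappa^J})\ \le\
\sum_J\dim E_1(\kappa^J)=|\MM| ,
\]
where the last equality comes from Lemma~\ref{lem:cell}(i) and
\eqref{eq:corner}. Thus $h(\LL_{\kappa^J})=\dim E_1(\kappa^J)$ for every $J$,
which is the assertion.
\end{proof}

\subsection{Proof of the key lemma}

Suppose the lemma is false. Let $k\ge1$ be the least integer such that
$d_k\ne0$ in $E(\xi)$ for some $\xi\in\Lambda$. Then $E_k(\nu)=E_1(\nu)$ for all
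$\nu\in\Lambda$. Each column is a single cell, so by Lemma~\ref{lem:cell}(i)
there are $\mu,\mu'\in\MM$ for which $d_k$ gives maps
\[
f_\nu:H^*_{C_{w_\mu}}(\LL_\nu)_{(\chi)}\longrightarrow
H^*_{C_{w_{\mu'}}}(\LL_\nu)_{(\chi)}\qquad(\nu\in\Lambda)
\]
with $f_\xi\ne0$. Put $J=J(\mu)$, $J'=J(\mu')$ and
$N=\{\nu\in\Lambda:f_\nu\neq0\}$, so that
$\xi\in N\subseteq A_\mu\cap A_{\mu'}$. Since
$f_{\nu+\gamma}\sigma_\gamma=\sigma_\gamma f_\nu$, Lemma~\ref{lem:cell}(ii)
gives two rules (the usual ones for morphisms of interval modules):
\begin{itemize}
\item[(a)] if $\nu\in N$ and $\nu+\gamma\in A_{\mu'}$, then $\nu+\gamma\in N$;
\item[(b)] if $\nu\in N$ and $\nu-\gamma\in A_{\mu}$, then $\nu-\gamma\in N$.
\end{itemize}

\medskip\noindent{\bf First step: comparing $\mu$ and $\mu'$.}
Fix $\gamma\in\Sigma$ and move along the line $\xi+\Z\gamma$, starting from
$\xi$. By (a), going up inside $A_{\mu'}$ we never leave $A_\mu$. By (b), going
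down inside $A_\mu$ we never leave $A_{\mu'}$. Therefore:
\begin{itemize}
\item if $\gamma\in J$, going up shows that $\gamma\in J'$ and
$\mu'_\gamma\le\mu_\gamma$;
\item if $\gamma\notin J\cup J'$, going down shows that
$\mu'_\gamma\le\mu_\gamma$;
\item if $\gamma\in J'\setminus J$, then $\mu_\gamma\le\xi_\gamma<\mu'_\gamma$.
\end{itemize}
So $J\subseteq J'$ and $\mu'-\mu=\delta_+-\delta_-$, where $\delta_+$ is a
combination of the elements of $J'\setminus J$ with positive coefficients and
$\delta_-$ is a combination of the other spherical roots with nonnegative
coefficients.

\medskip\noindent{\bf Second step: $J=J'$.}
Otherwise $\delta_+\neq0$. For $\gamma\in J'\setminus J$ we have
$(\mu'+\rho,\gamma)<0\le(\mu+\rho,\gamma)$, and so $(\mu'-\mu,\delta_+)<0$. But
$(\delta_-,\delta_+)\le0$ by (B), whence
$(\mu'-\mu,\delta_+)\ge(\delta_+,\delta_+)>0$. This is absurd.

\medskip\noindent{\bf Third step: reaching a corner.}
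The set $A_\mu\cap A_{\mu'}$ is a product of intervals of $\Z$, so (a) and (b)
show that $N$ is the whole of it. Since $J=J'$, it contains the corner
$\kappa^J$ by \eqref{eq:corner}. Thus $d_k\ne0$ in $E(\kappa^J)$, contrary to
Lemma~\ref{lem:corner}. This proves Lemma~\ref{lem:key}, and with it
Theorem~\ref{thm:main}. \qed

\sep

\end{document}
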